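\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Conf}{Conf}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sk}{sk}

\begin{document}

\title{Optimal bounds for quantified nonembeddability}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{57N35, 51F30, 52A35}

\begin{abstract}
Adams, Frick, Harrison, Sadovek, and Superdock measure the discontinuity of an injective function $X\to\R^d$ by an angle, which they bound below by $\arccos(-1/d)$ in the presence of an equivariant obstruction to embedding. We determine the optimal bound, assuming only that the compact Hausdorff space $X$ does not embed into $\R^d$. It is $\pi$ for $d\ne2$ and $2\pi/3$ for $d=2$. We also find the optimal constant in their quantified topological Tverberg theorem for $r=2$, for $d=1$, and asymptotically as $r\to\infty$.
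\end{abstract}

\maketitle

\section{Introduction}

The classical nonembeddability theorems, such as that of van Kampen~\cite{vK} and Flores~\cite{Flores}, say that injective functions from certain compact spaces to $\R^d$ are forced to be discontinuous. Following the quantitative Borsuk--Ulam theorems of~\cite{DS,GHBU}, Adams, Frick, Harrison, Sadovek, and Superdock~\cite{AFHSS} asked how large this discontinuity has to be. To an injective function $f\colon X\to\R^d$ they associate the function
\[
\Phi_f\colon \Conf_2(X)=\{(x,y)\in X\times X: x\ne y\}\longrightarrow S^{d-1},\qquad (x,y)\longmapsto\frac{f(x)-f(y)}{\|f(x)-f(y)\|}.
\]
The \emph{scale-invariant modulus of discontinuity} $\alpha(f)\in[0,\pi]$ is the supremum of the local oscillations of $\Phi_f$, measured as angles. Their main general theorem states that $\alpha(f)\ge\arccos(-1/d)$ if $X$ is compact and there is no $\mathbb Z/2$-equivariant map $\Conf_2(X)\to S^{d-1}$. For manifolds and complexes in the metastable range of Haefliger~\cite{Haefliger} and Weber~\cite{Weber}, this hypothesis follows from nonembeddability. Outside that range the equivariant criterion is incomplete, for instance for $2$-complexes in $\R^4$~\cite{FKT}.

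Here we remove the equivariant hypothesis, and we replace the bound $\arccos(-1/d)$, which tends to $\pi/2$, by the optimal one. We say that $X$ has \emph{no local cut points} if each $x\in X$ has arbitrarily small neighborhoods $N$ with $N\setminus\{x\}$ connected.

\begin{theorem}\label{thm:main}
Let $X$ be a compact Hausdorff space that does not embed into $\R^d$, and let $f\colon X\to\R^d$ be an injective function.
\begin{enumerate}
\item[(i)] If $d\ne2$, then $\alpha(f)=\pi$.
\item[(ii)] If $d=2$, then $\alpha(f)\ge2\pi/3$. If moreover $X$ has no local cut points, then $\alpha(f)=\pi$.
\end{enumerate}
\end{theorem}

The plane is a true exception.

\begin{theorem}\label{thm:graphs}
For every nonplanar finite graph $G$, the infimum of $\alpha(f)$ over all injective functions $f\colon G\to\R^2$ is $2\pi/3$.
\end{theorem}

These theorems give the exact answer for the three families of examples in~\cite{AFHSS}. The only nonembeddable case not listed below is $K_5\to\R^2$, which is covered by Theorem~\ref{thm:graphs}.

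\begin{corollary}
We have $\alpha(f)=\pi$ for every injective function
\[
\R P^{2^k}\to\R^{2^{k+1}-1},\qquad S^k\to\R^d\ \ (k\ge d),\qquad\text{or}\qquad \sk_d(\Delta_{2d+2})\to\R^{2d}\ \ (d\ge2).
\]
\end{corollary}

The proof of Theorem~\ref{thm:main} turns a function with $\alpha(f)<\pi$ into an embedding. Such a function has only countably many discontinuities, each with finitely many limit values. We pull apart the places where different parts of $X$ have a common limit value, join the limit values at each discontinuity by an arc, and shrink these arcs to points. In the plane the arcs may be forced to cross, and this accounts for the constant $2\pi/3$.

The second topic of~\cite{AFHSS} is the topological Tverberg theorem. There $\alpha$ is replaced by an $r$-fold analogue $\alpha^{(r)}$, recalled in Section~\ref{sec:tverberg}. Let $\theta(r,d)$ be the infimum of $\alpha^{(r)}(f)$ over all almost $r$-injective functions $f\colon\Delta_{(r-1)(d+1)}\to\R^d$. It is proved in~\cite{AFHSS} that for prime powers $r$,
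\begin{equation}\label{eq:old}
\theta(r,d)\ge\arccos\big(\tfrac{-1}{d(r-1)}\big).
\end{equation}
We show that for large $r$ the excess over $\pi/2$ can be improved by a factor of $d$, and by no more.

\begin{theorem}\label{thm:tv}
Let $r$ be a prime power. Equality holds in \eqref{eq:old} if $r=2$ or $d=1$. For each fixed $d\ge1$,
\[
\theta(r,d)=\frac\pi2+\frac{1+o(1)}{r}\qquad\text{as } r\to\infty.
\]
\end{theorem}

We do not determine $\theta(r,d)$ exactly when $r\ge3$ and $d\ge2$. Finally, the modulus of discontinuity $\delta$ and the $r$-thickness $\kappa^{(r)}$ are related in~\cite{AFHSS} by $\delta(f)\ge\kappa^{(r)}(f)\sqrt{1+1/(d(r-1))}$. We improve this for all $d$ and all prime powers $r$.

\begin{theorem}\label{thm:thick}
Let $r$ be a prime power. Every function $f\colon\Delta_{(r-1)(d+1)}\to\R^d$ satisfies
\[
\delta(f)\ge\kappa^{(r)}(f)\sqrt{\frac r{r-1}\Big(1+\frac r{d(r-1)}\Big)}.
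\]
The constant is optimal for $r=2$ and even $d$.
\end{theorem}

Section~\ref{sec:background} fixes notation and collects the topological tools. Theorems~\ref{thm:main} and~\ref{thm:graphs} are proved in Section~\ref{sec:injective}, and Theorems~\ref{thm:tv} and~\ref{thm:thick} in Section~\ref{sec:tverberg}.

\section{Background and preliminaries}\label{sec:background}

\subsection*{General}
As in~\cite{AFHSS}, a \emph{map} is continuous and a \emph{function} need not be. We write $\angle(u,v)\in[0,\pi]$ for the angle between nonzero vectors, and use it as the metric on spheres. For $A,A'\subseteq\R^d$ we put $A-A'=\{a-a':a\in A,\ a'\in A'\}$. A family of subsets of a metric space is \emph{null} if for each $\eps>0$ only finitely many of its members have diameter at least $\eps$. A \emph{polygonal arc} is an embedded arc made of finitely many segments.

\subsection*{Discontinuity}
Let $g$ be a function from a topological space to a metric space. Its \emph{modulus of discontinuity} $\delta(g)$ is the infimum of all $t\ge0$ such that every point has a neighborhood $U$ with $\diam g(U)\le t$. Thus $\alpha(f)=\delta(\Phi_f)$.

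\subsection*{Shrinking}
We use the following special case of the theorem that null, starlike-equivalent decompositions shrink. It is due to Bean~\cite{Bean} for $d=3$; for all $d$ see Daverman~\cite[Theorem~II.8.6]{Daverman} or Meier, Orson, and Ray~\cite[Theorem~1.1]{MOR}.

\begin{theorem}\label{thm:shrink}
Let $D\subseteq\R^d$ be a closed ball, and let $\mathcal E$ be a null family of pairwise disjoint compact subsets of its interior. Suppose that each member of $\mathcal E$ is carried onto a convex set by some homeomorphism of $\R^d$. Then the space obtained from $D$ by collapsing each member of $\mathcal E$ to a point is homeomorphic to $D$.
\end{theorem}

The hypothesis on the members holds for polygonal arcs in any dimension. By the Schoenflies theorem it also holds for all arcs and closed discs in the plane.

\subsection*{Separation}
The next fact is the classical Phragm\'en--Brouwer property.

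\begin{lemma}\label{lem:PB}
Let $K,K'$ be disjoint relatively closed subsets of an open ball $B\subseteq\R^d$. If two points lie in one component of $B\setminus K$ and in one component of $B\setminus K'$, then they lie in one component of $B\setminus(K\cup K')$.
\end{lemma}

\begin{proof}
The open sets $B\setminus K$ and $B\setminus K'$ cover $B$, and $H_1(B)=0$. By the Mayer--Vietoris sequence, $H_0(B\setminus(K\cup K'))\to H_0(B\setminus K)\oplus H_0(B\setminus K')$ is injective.
\end{proof}

\section{Injective functions}\label{sec:injective}

In Sections~\ref{sub:cluster} and~\ref{sub:drawings} we fix a compact Hausdorff space $X$, an injective function $f\colon X\to\R^d$, and a number $\beta$ with $\alpha(f)<\beta<\pi$. Then any two distinct points $x,y\in X$ have disjoint open neighborhoods $U,V$ such that
\begin{equation}\label{eq:key}
\angle(u,v)\le\beta\qquad\text{for all nonzero } u,v\in\overline{f(U)}-\overline{f(V)}.
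\end{equation}

\subsection{Cluster sets}\label{sub:cluster}
For a non-isolated point $x\in X$ let
\[
A_x=\bigcap_U\overline{f(U\setminus\{x\})},
\]
where $U$ ranges over the neighborhoods of $x$. For an isolated point let $A_x=\{f(x)\}$. In both cases put $C_x=A_x\cup\{f(x)\}$. Note that \eqref{eq:key} applies to the nonzero vectors of $C_x-C_y$ whenever $x\ne y$.

Part (c) of the next lemma develops the idea, used in \cite[Section~3.2]{AFHSS}, of viewing a discontinuity from a third point. The step from (c) to (d) is a qualitative form of a theorem of Erd\H os and F\"uredi~\cite{EF}.

\begin{lemma}\label{lem:cluster}
The following statements hold.
\begin{enumerate}
\item[(a)] The function $f$ is bounded. Hence each $A_x$ is compact and nonempty.
\item[(b)] The family $(C_x)_{x\in X}$ is null.
\item[(c)] If $a,a'\in A_x$ and $b\in\bigcup_yA_y$ are three distinct points, then $\angle(a-b,a'-b)\le\beta$. In particular, the open segment from $a$ to $a'$ misses $\bigcup_yA_y$.
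\item[(d)] Each $A_x$ is finite.
\item[(e)] Each point of $\R^d$ lies in only finitely many of the sets $A_x$, and only countably many points lie in more than one.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Otherwise choose $x_n$ with $\|f(x_n)\|\to\infty$ and $f(x_n)/\|f(x_n)\|\to u$. Let $x$ be a cluster point of the sequence $(x_n)$. Fix $m$ so large that $x_m\ne x$ and $\angle(f(x)-f(x_m),u)>\beta$. Every neighborhood of $x$ contains $x_n$ for arbitrarily large $n$, and the direction of $f(x_n)-f(x_m)$ tends to $u$. This contradicts \eqref{eq:key} for the pair $x,x_m$.

(b) Suppose that for infinitely many $x$ there are $a_x,a'_x\in C_x$ at distance at least $\eps$. By (a) there are $x\ne y$ for which $(a_x,a_x')$ and $(a_y,a_y')$ are as close as we please. Then the vectors $a_x-a_y'$ and $a_x'-a_y$ of $C_x-C_y$ are nearly opposite, contradicting \eqref{eq:key}.

(c) Whether $b\in A_x$ or $b\in A_y$ with $y\ne x$, we can write $b=\lim f(y_n)$ with $y_n\ne x$. Apply \eqref{eq:key} to $a-f(y_n)$ and $a'-f(y_n)$, and pass to the limit.

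(d) Otherwise there are points $a_n\to a$ in $A_x$, with $a_n\ne a$, such that the direction of $a_n-a$ tends to some $u$. Fix a large $n$ and let $m\to\infty$. The direction of $a-a_m$ tends to $-u$, while $a_n-a_m$ tends to $a_n-a$, whose direction is close to $u$. This contradicts (c) with $b=a_m$.

(e) Suppose that $c\in A_x$ for infinitely many $x$. At most one of them has $f(x)=c$, so two of them, $x\ne y$, satisfy $\angle(f(x)-c,f(y)-c)<\pi-\beta$. Then $f(x)-c$ and $c-f(y)$ contradict \eqref{eq:key}. Finally, as $f$ is injective, a point in two of the sets lies in some $A_x$ with $\diam C_x>0$. There are only countably many such points, by (b) and (d).
\end{proof}

We will work with the two subspaces
\[
\Gamma=\{(x,a):a\in A_x\}\qquad\text{and}\qquad\widehat\Gamma=\{(x,a):a\in\conv A_x\}
\]
of $X\times\R^d$. Both project onto $X$.

\begin{lemma}\label{lem:gamma}
The spaces $\Gamma$ and $\widehat\Gamma$ are compact. A point $(x,a)$ of either space is isolated if and only if $x$ is isolated in $X$. If $X$ has no local cut points, then each $A_x$ is a single point.
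\end{lemma}

\begin{proof}
Let $x$ be non-isolated and $a\notin A_x$. Some open $U\ni x$ satisfies $a\notin\overline{f(U\setminus\{x\})}$, and this closed set contains $A_y$ for all $y\in U$. Hence $\Gamma$ is closed, and it is compact by Lemma~\ref{lem:cluster}(a). Compactness of $\widehat\Gamma$ follows from Carath\'eodory's theorem.

Now let $x$ be non-isolated, $a\in A_x$, and $\eps>0$. By Lemma~\ref{lem:cluster}(b), every neighborhood of $x$ contains a point $y\ne x$ with $\|f(y)-a\|<\eps$ and $\diam C_y<\eps$. Thus $(x,a)$ is not isolated in $\Gamma$. The second assertion follows, for $\widehat\Gamma$ as well.

For the last assertion let $x$ be non-isolated, and choose $\eps$ so that the balls $B(a,3\eps)$, $a\in A_x$, are disjoint. By compactness of $\Gamma$ and Lemma~\ref{lem:cluster}(b), there is a neighborhood $N$ of $x$ with $N\setminus\{x\}$ connected, such that every $y\in N\setminus\{x\}$ has $\diam C_y<\eps$ and $A_y\subseteq B(a,\eps)$ for some $a\in A_x$. The condition $A_y\subseteq B(a,\eps)$ is open in $y$, so the same $a$ serves for all $y$. Then $f(N\setminus\{x\})\subseteq B(a,2\eps)$, and $A_x=\{a\}$.
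\end{proof}

\subsection{Drawings}\label{sub:drawings}
The projection $\Gamma\to\R^d$ need not be injective. We isolate those of its properties that survive when we perturb it.

Let $Y$ be a compact metric space equipped with a countable, possibly empty, null family of \emph{links}. A link is a set of two non-isolated points of $Y$, and we require that each point lie in at most two links.

Given a map $p\colon Y\to\R^d$, call $y\in Y$ \emph{simple} if $p^{-1}(p(y))=\{y\}$. Call a nonzero vector $v$ an \emph{escape direction} at $y$ if there are neighborhoods $U$ of $y$ and $V$ of $p^{-1}(p(y))\setminus\{y\}$ such that
\[
p(U)\cap p(V)\subseteq\{p(y)\}\qquad\text{and}\qquad(p(U)+tv)\cap p(V)=\emptyset\quad\text{for all }t>0.
\]
At a simple point every nonzero vector is an escape direction, since we may take $V=\emptyset$.

\begin{definition}
A \emph{drawing} of $Y$ consists of a map $p\colon Y\to\R^d$ and, for each link $\lambda=\{y,y'\}$, a polygonal arc $\gamma_\lambda$ with endpoints $p(y)\ne p(y')$, subject to three conditions.
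\begin{enumerate}
\item[(D1)] Each fiber of $p$ is finite and contains at most one isolated point of $Y$. All but countably many points of $Y$ are simple.
\item[(D2)] The arcs form a null family, and each meets $p(Y)$ only in its endpoints. The arcs of two links that share a point $y$ leave $p(y)$ in different directions.
\item[(D3)] Every non-isolated point has an escape direction. If $y\in\lambda$, then the direction in which $\gamma_\lambda$ leaves $p(y)$ is an escape direction at $y$.
\end{enumerate}
\end{definition}

The arcs of a drawing may cross each other. To define links on $\Gamma$, list each $A_x$ as $a_1,\dots,a_m$ and take the pairs $\{(x,a_i),(x,a_{i+1})\}$. We give $\widehat\Gamma$ no links.

\begin{lemma}\label{lem:drawing}
The space $\Gamma$ is metrizable, and the projection $p(x,a)=a$, with straight segments as arcs, is a drawing of $\Gamma$. If $\beta<\arccos(-1/d)$, then $\widehat\Gamma$ is metrizable and the projection is a drawing of $\widehat\Gamma$.
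\end{lemma}

\begin{proof}
Condition (D1) follows from Lemmas~\ref{lem:cluster}(e) and~\ref{lem:gamma} and the injectivity of $f$. Hence $p$ together with countably many real-valued maps separates the points of the compact Hausdorff space $\Gamma$, which is therefore metrizable. Fix a metric. By compactness, $\|p(z)-p(z')\|$ is bounded away from zero on the pairs $z,z'$ that have the same first coordinate and distance at least $\eps$. So the sets $\{x\}\times A_x$ form a null family by Lemma~\ref{lem:cluster}(b), and so do the links. Condition (D2) follows from Lemma~\ref{lem:cluster}(b)--(d).

For (D3), let $(x,c)$ be non-isolated, and let $(y_1,c),\dots,(y_k,c)$ be the other points of its fiber. Choose open sets $U\ni x$ and $V_j\ni y_j$ such that each pair $U,V_j$ satisfies \eqref{eq:key}. Then $D_j=\overline{f(U)}-\overline{f(V_j)}$ contains no two nonzero vectors of opposite direction. A common point $c'\ne c$ of $\overline{f(U)}$ and $\overline{f(V_j)}$ would give $\pm(c'-c)\in D_j$, so there is none. For any $s\in\overline{f(U)}\setminus\{c\}$, the vector $v=s-c$ lies in every $D_j$. Hence $-tv\notin D_j$ for $t>0$, which shows that $v$ is an escape direction. Such an $s$ exists because $x$ is non-isolated and $f$ is injective, and any $s\in A_x\setminus\{c\}$ is allowed. This proves (D3).

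Now let $\beta<\arccos(-1/d)$. If a positive combination of unit vectors in $\R^d$ vanishes, then two of them make an angle of at least $\arccos(-1/d)$. (Reduce to at most $d+1$ vectors, and take the inner product with the one of largest weight.) So no positive combination of the nonzero vectors in \eqref{eq:key} vanishes. This has two consequences. First, if $x\ne y$ and $c=\sum_i\mu_ia_i=\sum_j\nu_jb_j$ are convex combinations with positive weights of points $a_i\in A_x$ and $b_j\in A_y$, then $\sum_{i,j}\mu_i\nu_j(a_i-b_j)=0$ forces $c=a_i=b_j$. Thus $\widehat\Gamma$ and $\Gamma$ have the same fibers with more than one point. Second, $\conv D_j$ contains no two nonzero vectors of opposite direction. The arguments above now apply to $\widehat\Gamma$, with $\overline{f(U)}$ and $\overline{f(V_j)}$ replaced by their convex hulls. They also show that the sets $\{x\}\times\conv A_x$ form a null family.
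\end{proof}

\subsection{Removing multiple points}
The following is the main step in the proof of Theorem~\ref{thm:main}.

\begin{proposition}\label{prop:embed}
Suppose that $Y$ has a drawing in $\R^d$, and that either $d\ge3$ or there are no links. Then $Y$ has a drawing whose map is injective and whose arcs have pairwise disjoint interiors.
\end{proposition}

We first make a single point simple by pushing a neighborhood of it in an escape direction. The push may drive arcs into the image of $Y$, and Lemma~\ref{lem:PB} lets us reroute them.

\begin{lemma}\label{lem:push}
Let $(p,(\gamma_\lambda))$ be a drawing of $Y$, and let $y$ be neither isolated nor simple. For every sufficiently small open ball $B$ centered at $p(y)$ there is a drawing $(p',(\gamma'_\lambda))$ such that:
\begin{enumerate}
\item[(a)] $y$ is simple for $p'$, and $p'(z)=p'(z')$ implies $p(z)=p(z')$;
\item[(b)] for each $z\in Y$, either $p'(z)=p(z)$ or both points lie in $B$;
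\item[(c)] $\gamma'_\lambda\subseteq\gamma_\lambda\cup B$, and $\gamma'_\lambda=\gamma_\lambda$ if $\gamma_\lambda$ misses $B$.
\end{enumerate}
\end{lemma}

\begin{proof}
Assume that $p(y)=0$. Let $F=p^{-1}(0)$, let $v$ be a unit escape direction at $y$, and let $2\rho$ be the radius of $B$.

\smallskip\noindent\emph{Step 1: Two sheets.}
For small $B$, the set $p^{-1}(\overline B)$ is a disjoint union of small compact neighborhoods $U_z$ of the points $z\in F$. Put
\[
U=U_y,\qquad V=\bigcup_{z\in F\setminus\{y\}}U_z,\qquad S=p(U),\qquad T=p(V).
\]
We may assume that
\begin{equation}\label{eq:sheets}
S\cap T=\{0\}\qquad\text{and}\qquad(S+tv)\cap T=\emptyset\quad\text{for }t>0.
\end{equation}
Only finitely many arcs end at $0$, and we may assume that each of them meets $\overline B$ in a radius. Suppose that such an arc has unit direction $w$ and that its link contains $z\in F$. By (D3) we may assume that for all $t>0$,
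\begin{equation}\label{eq:radii}
(S+tw)\cap T=\emptyset\ \text{ if }z=y,\qquad\qquad(p(U_z)+tw)\cap S=\emptyset\ \text{ if }z\ne y.
\end{equation}

\smallskip\noindent\emph{Step 2: Two components.}
By \eqref{eq:sheets} we have $\rho v\notin T$ and $-\rho v\notin S$. Let $O_S$ be the component of $B\setminus T$ containing $\rho v$, and let $O_T$ be the component of $B\setminus S$ containing $-\rho v$. Choose an open ball $B'$ about $0$, of radius less than $\rho$, such that $B'+\rho v\subseteq O_S$, $B'-\rho v\subseteq O_T$, and $B'+\rho w$ misses $S\cup T$ for each direction $w$ from Step~1. Following the segment from $s$ to $s\pm\rho v$ and using \eqref{eq:sheets}, we obtain
\begin{equation}\label{eq:components}
s+tv\in O_S\ \text{ for }s\in S\cap B',\qquad\qquad s-tv\in O_T\ \text{ for }s\in T\cap B',
\end{equation}
whenever $0\le t\le\rho$ and $(s,t)\ne(0,0)$.

For $w$ and $z$ as in \eqref{eq:radii}, we claim that
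\begin{equation}\label{eq:outer}
\rho w\in O_S\ \text{ if }z=y,\qquad\qquad\rho w\in O_T\ \text{ if }z\ne y.
\end{equation}
Indeed, $z$ lies in a link, so it is not isolated. As $F$ is finite, there is a nonzero point $s\in p(U_z)\cap B'$. If $z=y$, then $s\in O_S$ by \eqref{eq:components}, and by \eqref{eq:radii} the segment from $s$ to $s+\rho w\in B'+\rho w$ misses $T$. Hence $\rho w\in O_S$. The case $z\ne y$ is symmetric.

\smallskip\noindent\emph{Step 3: The push.}
The arcs and the links form null families, and $\dist(U,V)>0$. So there is a ball $B''\subseteq B'$ about $0$ such that every arc meeting $B''$ either ends at $0$, or lies in $B'$ and has its link contained in $U$ or in $V$. Let
\[
\psi(u)=\tfrac12\max\{0,\eps-\|u-u_0\|_\infty\},\qquad H(u)=u+\psi(u)v,
\]
where $\|u_0\|_\infty<\eps$, and $\eps$ is so small that $\psi\le\rho$ and the support of $\psi$ lies in $B''$. Then $\psi(0)>0$. Since $\psi$ is $\frac12$-Lipschitz, $H$ is a piecewise linear homeomorphism of $\R^d$, and it is the identity outside $B''$. The function $\psi$ is affine off finitely many hyperplanes, which are translated with $u_0$. By (D1) we may choose $u_0$ so that $H$ is affine near the image of every non-simple point.

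Define $p'=H\circ p$ on $U$ and $p'=p$ elsewhere. This is continuous, and $p'(Y)\cap\overline B=H(S)\cup T$. By \eqref{eq:sheets} and $\psi(0)>0$, the compact sets $H(S)$ and $T$ are disjoint. This gives (a), (b), and (D1).

\smallskip\noindent\emph{Step 4: Rerouting.}
We keep the arcs that miss $B''$. Let $\gamma$ be an arc that meets $B''$. If $\gamma\subseteq B'$, put $\sigma=\gamma$. Otherwise $\gamma$ ends at $0$, and we let $\sigma$ be its initial segment from $0$ to $\rho w$. The one or two points of the link that correspond to ends of $\sigma$ all lie in $U$ or all lie in $V$.

If they lie in $U$, put $\tau=H(\sigma)$. The interior of $\tau$ misses $H(S)$. By \eqref{eq:components} and \eqref{eq:outer}, both ends of $\tau$ lie in the component $O_S$ of $B\setminus T$.

If they lie in $V$, put $\tau=\sigma$. The interior of $\tau$ misses $T$. We have $H^{-1}(s)=s-tv$ with $0\le t\le\rho$, where $t>0$ if $s=0$, and $H$ fixes $\rho w$. So by \eqref{eq:components} and \eqref{eq:outer}, both ends of $\tau$ lie in the component $H(O_T)$ of $B\setminus H(S)$.

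In either case choose two interior points of $\tau$, so close to its two ends that the end pieces they cut off lie in the component just named. These two points lie in one component of $B\setminus H(S)$ and in one component of $B\setminus T$. By Lemma~\ref{lem:PB} they are joined by a polygonal path in $B\setminus p'(Y)$. If the interior of $\tau$ meets $p'(Y)$, replace the part of $\tau$ between the two points by this path. Now substitute the result for $\sigma$ in $\gamma$ and erase loops. We obtain a polygonal arc $\gamma'$ that satisfies (c) and meets $p'(Y)$ only in its endpoints.

\smallskip\noindent\emph{Step 5: The remaining conditions.}
A replacement path is used only if $\tau$ meets both $H(S)$ and $T$. These sets have positive distance and $H$ is Lipschitz, so this happens for only finitely many arcs, and the new arcs form a null family. Near the end belonging to a point $z$ of its link, $\gamma'$ agrees with $H(\gamma)$ if $z\in U$, and with $\gamma$ otherwise. This gives (D2).

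A fiber of $p'$ with more than one point lies either in $U$ or in its complement. Near it we have $p'=L\circ p$ for one invertible affine map $L$, namely the germ of $H$ or the identity. The same $L$ transforms the ends of the arcs at this fiber. Its linear part carries escape directions for $p$ to escape directions for $p'$, which gives (D3).
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:embed}]
List the links as $\lambda_1,\lambda_2,\dots$, and list the points that are neither isolated nor simple as $y_1,y_2,\dots$. In round $k$ we apply Lemma~\ref{lem:push} at most three times to make $y_k$ and both points of $\lambda_k$ simple. (We omit whichever of $y_k$ and $\lambda_k$ does not exist.) We then \emph{freeze} the arc of $\lambda_k$ as follows. By (D2) and simplicity, two short end segments of this arc meet the previously frozen arcs at most in its endpoints. Keep these segments and move the rest of the arc slightly into general position. Since $d\ge3$, its interior now misses the previously frozen arcs, and we still have a drawing. A frozen arc contains no image of a non-simple point. So all later balls can be chosen disjoint from it, and it never changes again.

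If the process is finite, we are done. Otherwise number the individual steps $l=1,2,\dots$, and let $p_l$ be the map after step $l$. Let $Q_1,Q_2,\dots$ be the closures of the members of a countable base of $Y$. Put $\eps_0=1$. Before step $l$ choose $0<\eps_l\le\eps_{l-1}/2$ such that
\begin{equation}\label{eq:lock}
4\eps_l<\dist\big(p_{l-1}(Q_i),p_{l-1}(Q_j)\big)
\end{equation}
for all $i,j\le l$ for which the right side is positive. If step $l$ freezes an arc, let it increase the diameter of that arc by at most $\eps_l$. If it uses Lemma~\ref{lem:push}, take $B$ so small that $\diam B\le\eps_l$ and $\diam B\le2^{-l}\dist(B,\gamma)$ for each frozen arc $\gamma$.

The maps $p_l$ converge uniformly to a map $e$, and $\|e-p_{l-1}\|\le2\eps_l$. Let $z\ne z'$. By (D1), some $p_l$ takes different values at $z$ and $z'$. Hence $p_l(Q_i)\cap p_l(Q_j)=\emptyset$ for some $Q_i\ni z$ and $Q_j\ni z'$. By Lemma~\ref{lem:push}(a) the same holds for all later maps, so \eqref{eq:lock} gives $e(z)\ne e(z')$.

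Let $\gamma$ be the frozen arc of a link $\lambda$. The images of the two points of $\lambda$ do not move after freezing. The image of any other point $z$ has positive distance from $\gamma$ at the time of freezing. Each later step $l$ multiplies this distance by at least $1-2^{-l}$, so $e(z)\notin\gamma$.

Finally, the arcs after step $l$ form a null family, and all later steps together increase each diameter by at most $\eps_l$. Hence the frozen arcs form a null family.
\end{proof}

\subsection{Constructing the embedding}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose that $\alpha(f)<\beta<\pi$. We show that $X$ embeds into $\R^d$ in each of three cases. Since $\arccos(-1/d)$ equals $\pi$ for $d=1$ and $2\pi/3$ for $d=2$, this proves the theorem.

\smallskip\noindent\emph{Case 1: $X$ has no local cut points.} By Lemma~\ref{lem:gamma}, the space $\Gamma$ is homeomorphic to $X$ and has no links. It embeds by Lemma~\ref{lem:drawing} and Proposition~\ref{prop:embed}.

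\smallskip\noindent\emph{Case 2: $d\ge3$.} Apply Lemma~\ref{lem:drawing} and Proposition~\ref{prop:embed} to $Y=\Gamma$, and let $e$ be the resulting embedding. Let $E_x$ be the union of $e(\{x\}\times A_x)$ with the arcs of the links over $x$. Then $E_x$ is a point or a polygonal arc. The sets $E_x$ are pairwise disjoint. They form a null family, because the arcs and the sets $e(\{x\}\times A_x)$ do.

\smallskip\noindent\emph{Case 3: $d\le2$ and $\beta<\arccos(-1/d)$.} Apply the same two results to $Y=\widehat\Gamma$, and put $E_x=e(\{x\}\times\conv A_x)$. These sets form a null family of pairwise disjoint points, arcs, and closed discs.

\smallskip
In Cases 2 and 3, choose a closed ball $D$ containing all the sets $E_x$ in its interior. Theorem~\ref{thm:shrink} gives a map $h\colon D\to D$ that sends the sets $E_x$ to pairwise distinct points. Then $h\circ e\colon Y\to\R^d$ has the same fibers as the projection $Y\to X$. This projection is a quotient map, since $Y$ is compact and $X$ is Hausdorff. So $h\circ e$ induces a continuous injection $X\to\R^d$.
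\end{proof}

\begin{remark}
For a space $X$ with an odd map $S^k\to\Conf_2(X)$, further lower bounds on $\alpha$ are given in~\cite{AFHSS} in terms of Vietoris--Rips complexes of spheres. If $X$ is Hausdorff and $k\ge\max\{d,3\}$, then in fact $\alpha(f)=\pi$ for every injective $f\colon X\to\R^d$. Indeed, the points of $X$ used by the odd map form a compact subspace, which does not embed into $\R^k$ by the Borsuk--Ulam theorem. Apply Theorem~\ref{thm:main} to the restriction of $f$ to this subspace, viewed as a function to $\R^k$.
\end{remark}

\subsection{Nonplanar graphs}

\begin{proof}[Proof of Theorem~\ref{thm:graphs}]
The lower bound is part of Theorem~\ref{thm:main}. For the upper bound identify $\R^2$ with $\mathbb C$, and let $\omega=e^{2\pi i/3}$. Map $G$ to the plane injectively except for finitely many crossings of two edges. We may assume that in a disc about each crossing, taken as the origin, the first strand consists of the radii with directions $1$ and $\omega$, and the second strand consists of the radii with directions $\pm\omega^2$. For small $t>0$ put
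\[
a=t^3,\qquad a'=t^2\omega,\qquad b=0,\qquad b'=-t\omega^2.
\]
Delete the half-open subarc $(a,a']$ from the first strand and $(b,b']$ from the second. Reparametrize each strand so that it jumps over the deleted part at a single point. Doing this at every crossing gives an injective function $f$.

The sets $C_x$ are pairwise disjoint. They are single points, except for the sets $\{a,a'\}$ and $\{b,b'\}$ at the jumps. The oscillation of $\Phi_f$ at $(x,y)$ is the largest angle between two vectors of $C_x-C_y$. We show that it is at most $2\pi/3+o(1)$, uniformly as $t\to0$.

For the two jumps at one crossing, the directions of $a-b$, $a'-b$, $a-b'$, $a'-b'$ tend to $1,\omega,\omega^2,\omega^2$, as required. If $C_x$ is a jump and $C_y$ lies outside the corresponding disc, the oscillation tends to zero. It remains to bound the angle at which an image point $u$ in the disc sees each of the two segments.

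Consider $[b,b']$. If $u$ is on the second strand, the angle is zero. If $u$ is on the first strand, the triangle $ubb'$ has angle $\pi/3$ at $b$, so its angle at $u$ is less than $2\pi/3$.

Consider $[a,a']$. If $u$ is on the first strand, the triangle $uaa'$ is obtuse at $a$ or at $a'$, so it is acute at $u$. If $u$ is a nonnegative multiple of $\omega^2=-1-\omega$, then $a-u$ and $a'-u$ both lie in the cone spanned by $1$ and $\omega$, so the angle is at most $2\pi/3$. Otherwise $u$ lies beyond $b'$. Then $|u|\ge t$ while $|a|,|a'|\le t^2$, so the angle tends to zero.
\end{proof}

\section{Almost $r$-embeddings}\label{sec:tverberg}

Let $N=(r-1)(d+1)$. We recall the definitions from~\cite{AFHSS}. The space $\Conf_r^\Delta(\Delta_N)$ consists of the $r$-tuples of points from pairwise disjoint faces of $\Delta_N$. Let $P$ be the orthogonal projection of $(\R^d)^r$ onto the subspace of tuples with sum zero, so that
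\[
\langle Pa,Pa'\rangle=\sum_i\langle a_i,a_i'\rangle-\frac1r\Big\langle\sum_ia_i,\sum_ia_i'\Big\rangle.
\]
A function $f\colon\Delta_N\to\R^d$ is \emph{almost $r$-injective} if $P(f(x_1),\dots,f(x_r))$ does not vanish on $\Conf_r^\Delta(\Delta_N)$. In that case $\alpha^{(r)}(f)$ is the modulus of discontinuity of the direction of this vector, as a function on $\Conf_r^\Delta(\Delta_N)$. The \emph{$r$-thickness} of any function $f$ is
\[
\kappa^{(r)}(f)=\inf_{x\in\Conf_r^\Delta(\Delta_N)}\frac1r\Big(\sum_{i,j}\|f(x_i)-f(x_j)\|^2\Big)^{1/2}.
\]
The topological Tverberg theorem~\cite{BSS,Ozaydin} states that no continuous $f$ is almost $r$-injective when $r$ is a prime power. We apply it to a piecewise linear interpolation of $f$. Adams and Frick~\cite{AF} use Brouwer's theorem in a similar way.

\begin{lemma}\label{lem:PL}
Let $r$ be a prime power, let $f\colon\Delta_N\to\R^d$ be a function, and let $\eps>0$. There are finite sets $Z_1,\dots,Z_r$ of diameter less than $\eps$, contained in pairwise disjoint faces, such that $\bigcap_i\conv f(Z_i)\ne\emptyset$ and $\sum_i|Z_i|\le d(r-1)+r$.
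\end{lemma}

\begin{proof}
Subdivide $\Delta_N$ with mesh less than $\eps$, and let $g$ be the simplexwise affine map that agrees with $f$ on the vertices. There are points $x_i$ in pairwise disjoint faces with $g(x_1)=\dots=g(x_r)$. Let $Z_i$ be the vertex set of the smallest simplex of the subdivision containing $x_i$. The barycentric coordinates of the $x_i$ form a nonnegative solution of a system of $d(r-1)+r$ linear equations. This system has a nonnegative solution with at most that many nonzero entries, and we discard the unused vertices.
\end{proof}

\subsection{Quantified topological Tverberg theorem}
The lower bound in Theorem~\ref{thm:tv} rests on the following geometric lemma.

\begin{lemma}\label{lem:angle}
For $d\ge1$ and $0<\eta<1$ there is a constant $c=c(d,\eta)>0$ with the following property. Let $r\ge2$, and let $A_1,\dots,A_r\subseteq\R^d$ be finite sets with $\bigcap_iA_i=\emptyset$ and $\bigcap_i\conv A_i\ne\emptyset$. Then two vectors of $P(A_1\times\dots\times A_r)$ make an angle whose cosine is at most
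\[
-\min\Big\{c,\frac{1-\eta}{(1+\eta)^2r}\Big\}.
\]
\end{lemma}

\begin{proof}
By translating and applying Carath\'eodory's theorem, assume that $0\in\conv A_i$ and $|A_i|\le d+1$ for all $i$. Let $\xi_i\in A_i$ be independent random vectors with mean zero. Put $M=\E\|(\xi_1,\dots,\xi_r)\|$ and $m=\max_i\E\|\xi_i\|$. Both are positive, since some $A_i$ misses $0$.

Let $\eps\ge0$ be such that all the cosines in question are at least $-\eps$. Then
\begin{equation}\label{eq:fill}
\langle Pa,Pa'\rangle\ge-\eps(\|a\|+M)(\|a'\|+M)\qquad\text{for all }a,a'\in\prod_i(A_i\cup\{0\}).
\end{equation}
To see this, replace each zero entry $a_i$ by $\xi_i$, replace each zero entry $a'_i$ by an independent copy of $\xi_i$, and take expectations, using that $P$ does not increase norms.

Let $b_i$ be a point of largest norm in $A_i$, and write $\ell(I)=\sum_{i\in I}\|b_i\|$ and $L=M/\eta$. Partition the indices into at most $k=k(d,\eta)$ classes, so that $\langle b_i,b_j\rangle\ge(1-\eta)\|b_i\|\|b_j\|$ within each class.

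Suppose that some class contains disjoint sets $I,J$ with $\ell(I),\ell(J)\ge L$. Let $a$ have entries $b_i$ for $i\in I$ and zero elsewhere, and define $a'$ likewise from $J$. Then \eqref{eq:fill} gives
\[
\frac{1-\eta}r\,\ell(I)\ell(J)\le\eps(1+\eta)^2\ell(I)\ell(J),
\]
and we are done.

Otherwise each class has at most one index with $\|b_i\|\ge L$. The remaining norms in the class sum to less than $3L$, since we could otherwise choose $I$ and $J$ greedily. As $\E\|\xi_i\|^2\le\|b_i\|m$, we obtain
\[
M\le km+\Big(\sum_{\|b_i\|<L}\E\|\xi_i\|^2\Big)^{1/2}\le km+\sqrt{3kLm}\le km+\frac M2+\frac{3km}{2\eta}.
\]
Thus $M\le Cm$ with $C=2k+3k/\eta$. Choose $i$ with $\E\|\xi_i\|=m$, and choose a value $u$ of $\xi_i$ whose probability $\mu$ satisfies $\mu\|u\|\ge m/(d+1)$. Applying \eqref{eq:fill} to tuples supported in position $i$ gives $\langle u,u'\rangle\ge-2\eps(\|u\|+M)(\|u'\|+M)$ for all $u'\in A_i$. Therefore
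\[
0=\E\langle u,\xi_i\rangle\ge\mu\|u\|^2-2\eps(\|u\|+M)(m+M).
\]
Since $M\le Cm\le C(d+1)\|u\|$, it follows that $1/\eps\le2(d+1)(1+C)(1+C(d+1))$. This bound depends only on $d$ and $\eta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tv}]
Let $f$ be almost $r$-injective, and let $\beta>\alpha^{(r)}(f)$. Apply Lemma~\ref{lem:PL} and put $A_i=f(Z_i)$. These sets have no common point. If $\eps$ is small, then by the Lebesgue number lemma on the compact space $\Conf_r^\Delta(\Delta_N)$, any two vectors of $P(A_1\times\dots\times A_r)$ make an angle of at most $\beta$. By Lemma~\ref{lem:angle}, for every $\eta\in(0,1)$ and all prime powers $r\ge1/c(d,\eta)$,
\[
\theta(r,d)\ge\arccos\Big(-\frac{1-\eta}{(1+\eta)^2r}\Big).
\]

For the upper bounds, let $n(x)\in\{0,\dots,N\}$ be the index of the first largest barycentric coordinate of $x\in\Delta_N$. Choose unit vectors $u_0,\dots,u_N\in\R^d$ and $L>1$, and set $f(x)=L^{n(x)}u_{n(x)}$. Points of disjoint faces have different indices, so $f$ is almost $r$-injective.

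Fix $x\in\Conf_r^\Delta(\Delta_N)$, and let $\sigma_i$ be the smallest face containing $x_i$. For $x'$ near $x$, the index $n(x_i')$ is a vertex of $\sigma_i$. Let $k=n(x'_i)$ be the largest of these $r$ indices, so that $k\ge1$. Let $w_{k,i}$ be the image under $P$ of the tuple with $u_k$ in position $i$ and zeros elsewhere. As $L\to\infty$, the angle between $P(f(x_1'),\dots,f(x_r'))$ and $w_{k,i}$ tends to zero uniformly. For $k\in\sigma_i$ and $l\in\sigma_j$ we have
\[
\cos\angle(w_{k,i},w_{l,j})=\begin{cases}\langle u_k,u_l\rangle,&i=j,\\ -\langle u_k,u_l\rangle/(r-1),&i\ne j,\end{cases}
\]
and $k\ne l$ in the second case.

Taking all $u_k$ equal gives $\theta(r,d)\le\arccos(-1/(r-1))$. This proves the asymptotic formula, and equality in \eqref{eq:old} for $d=1$. For $r=2$, take $u_1,\dots,u_{d+1}$ to be the vertices of a regular simplex centered at the origin. All the cosines are then $1$ or $\pm1/d$, so $\theta(2,d)\le\arccos(-1/d)$.
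\end{proof}

\subsection{Modulus of discontinuity and $r$-thickness}
For $r=2$, the computation below and the extremal example are those of Sch\"utte's theorem~\cite{Schutte} on the ratio of the largest to the smallest distance among $d+2$ points of $\R^d$.

\begin{proof}[Proof of Theorem~\ref{thm:thick}]
Let $t>\delta(f)$. By Lemma~\ref{lem:PL} and the Lebesgue number lemma, we may choose the sets $Z_i$ so that $\diam f(Z_i)\le t$. Let $\xi_i\in f(Z_i)$ be independent random vectors with a common mean. An independent copy $\xi_i'$ coincides with $\xi_i$ with probability at least $1/|Z_i|$. Hence
\[
\E\|\xi_i-\E\xi_i\|^2=\tfrac12\E\|\xi_i-\xi_i'\|^2\le\tfrac{t^2}2\Big(1-\frac1{|Z_i|}\Big).
\]
Since $\sum_i1/|Z_i|\ge r^2/(d(r-1)+r)$, we obtain
\[
\kappa^{(r)}(f)^2\le\frac1{r^2}\sum_{i,j}\E\|\xi_i-\xi_j\|^2=\frac{2(r-1)}{r^2}\sum_i\E\|\xi_i-\E\xi_i\|^2\le t^2\cdot\frac{r-1}r\cdot\frac{d(r-1)}{d(r-1)+r}.
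\]
Letting $t\to\delta(f)$ proves the inequality.

Now let $r=2$ and let $d$ be even. Let $u_0,\dots,u_{d+1}$ be the vertices of two regular $(d/2)$-simplices with unit edges, centered at the origin in orthogonal subspaces of $\R^d$. Vertices of different simplices have distance $\sqrt{d/(d+2)}$. So $f(x)=u_{n(x)}$ has $\delta(f)=1$ and $\kappa^{(2)}(f)=\sqrt{d/(2d+4)}$, and equality holds.
\end{proof}

\end{document}
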